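\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\begin{document}

\title{Safety Inspections and the Agent's Rent: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fallah and Jordan study a principal who combines a linear contract with random inspections to make an agent comply with safety measures. Their main theorem states that an optimal contract for an agent with $n$ actions can be found in time $\mathcal{O}(n\log n)$. We give a short, self-contained proof. We fix the agent's rent instead of the payment share, which lets us solve every incentive constraint by a single division. One merge of two sorted lists and one explicit formula then give the optimal contract, in linear time if the actions are sorted. The proof needs no monotonicity or convexity lemma for the inspection probability. We then derive the other two theorems of Fallah and Jordan, on comparative statics and on sharing an inspection budget, from one further inequality. The comparative statics require an exception for ties, which we identify.
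\end{abstract}

\section{Introduction}
A firm that is paid for its output may be tempted to skip a costly precaution, especially when the harm from doing so is rare. Whoever hires the firm has two remedies. She can inspect more often, or she can pay more, so that the firm has more to lose when it is caught. \citet{FJ} model this choice with a contract $(\gamma,\beta)$, where $\gamma$ is the agent's share of the reward and $\beta$ is the probability of inspection. Their Theorem~1, which we take as their main theorem, finds the best such contract in time $\mathcal{O}(n\log n)$.

Their proof treats $\gamma$ as the free variable. The least sufficient inspection probability is then expressed by composing the agent's utility curve with its own inverse. They differentiate this composition (in their Lemma~2) and subdivide each segment of the curve a second time. They then compare derivatives across the subsegments to obtain piecewise convexity (their Lemma~3), and finally solve first-order conditions.

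We take as the free variable the agent's \emph{rent}, meaning the expected utility that the contract leaves him. Incentive compatibility says that no action yields more than the rent. Once the rent is fixed, each constraint therefore involves just one action, and both $\gamma$ and $\beta$ can be read off from one minimum of $n$ linear functions, evaluated at two points a constant distance apart. The composition of curves becomes a translation, and the two lemmas are no longer needed. The whole argument consists of Proposition~\ref{prop:rent} and the proof of Theorem~\ref{thm:main}. It finds all optimal contracts, including one kind that the original algorithm does not test (Example~\ref{ex:kink}).

Next, we turn to the remaining two theorems of \citet{FJ}. Their comparative statics and the error bound for their multi-agent algorithm both follow from a single inequality, Lemma~\ref{lem:diff}, whose proof uses no calculus. This material is not needed for the main theorem. We do not revisit their scheduling of inspectors or their case study.

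\subsection{Related Work}
The underlying hidden-action framework is that of \citet{GH}. The inspection model and the three theorems are due to \citet{FJ}, and we follow the numbering of their arXiv version. Several ingredients below are also theirs. Our function $p$ is the inverse of their utility curve, our cut points are their subdivision points in a different coordinate, and the square root in \eqref{eq:rule} solves their first-order condition. We also keep their dynamic program, which they adapt from \citet{DW}. Our contribution is the shorter derivation.

The closest other work is that of \citet{ELR}, whose partially observable inspection model contains the single-agent model considered here. In that generality they use convexity to obtain an additive approximation for submodular inspection costs. We know of no proof of the exact $\mathcal{O}(n\log n)$ bound other than the original one. \citet{Saig} study a different problem, in which outcomes are inspected instead of actions.

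Our tools are standard. The analysis of linear contracts through an envelope of lines comes from \citet{DRT}; see \citet{DFT} for a recent account. Using the agent's utility as a design variable is classical in screening \citep{Mirrlees}. The stack procedure for an envelope is the dual form of the convex hull scans of \citet{Graham} and \citet{Andrew}, and our comparative statics use the increasing-differences argument of \citet{Topkis}. We prove everything that we use.

\section{The Model}
We describe one agent here and add the others in Section~\ref{sec:multi}. The agent chooses a pair $(a_i,s)$ with $i\in[n]$ and $s\in\{0,1\}$. Effort $a_i$ costs him $c_i\ge0$ and has expected reward $R_i\ge0$. The pair is \emph{safe} if $s=1$, which costs him a further $\kappa_S\ge0$. An unsafe pair causes side effects with probability $\alpha\in[0,1]$.

Under a linear contract $(\gamma,\beta)\in[0,1]^2$, the principal inspects with probability $\beta$, independently of the side effects, at a cost of $\kappa_I\ge0$ per inspection. The agent receives the share $\gamma$ of the reward, unless side effects occur or an inspection finds $s=0$. In those cases he receives nothing.

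\subsection{Implementable Actions}
The agent's expected utilities are
\begin{equation}\label{eq:utility}
\mathcal{U}_a(a_i,1)=\gamma R_i-c_i-\kappa_S,
\qquad
\mathcal{U}_a(a_i,0)=(1-\alpha)(1-\beta)\gamma R_i-c_i .
\end{equation}
A contract \emph{implements $(a_i,1)$ with rent $u$} if $\mathcal{U}_a(a_i,1)=u$, no pair gives the agent more than $u$ (incentive compatibility), and $u\ge0$ (individual rationality).

\subsection{The Principal's Problem}
The principal values every unsafe pair at $-\infty$. She therefore chooses a contract, and a safe pair $(a_i,1)$ that it implements, to maximize
\[
(1-\gamma)R_i-\kappa_I\beta .
\]
We work under the assumptions of \citet{FJ}.

\begin{assumption}\label{as:order}
After sorting, $c_1<\dots<c_n$ and $R_1<\dots<R_n$.
\end{assumption}

\begin{assumption}\label{as:feasible}
The quantity $\bar u:=\max_i(R_i-c_i)-\kappa_S$ is positive.
\end{assumption}

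We may assume that $R_1>0$. Indeed, if $R_1=0$, then $a_1$ never gives the agent positive utility, so it is never a profitable deviation. It can be implemented only if $c_1=\kappa_S=0$. In that case it gives the principal at most zero, while the contract $(\min_{i>1}c_i/R_i,\,0)$ gives her a positive amount. Hence $a_1$ can be deleted.

Running times count arithmetic operations, comparisons and square roots at unit cost, as the original algorithm also requires. We write $x^+=\max\{x,0\}$.

\section{The Single-Agent Setting}
Define
\[
p_i(u):=\frac{u+c_i}{R_i},
\qquad
p(u):=\min_{i\in[n]}p_i(u).
\]
Thus $p(u)$ is the share at which the agent would earn exactly $u$ if safety were free. This one function describes all the constraints.

\begin{proposition}\label{prop:rent}
A contract $(\gamma,\beta)$ implements $(a_i,1)$ with rent $u\ge0$ if and only if
\begin{equation}\label{eq:rent}
\gamma=p_i(u+\kappa_S)=p(u+\kappa_S)
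\qquad\text{and}\qquad
(1-\alpha)(1-\beta)\gamma\le p(u).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:utility}, the condition $\mathcal{U}_a(a_k,1)\le u$ is equivalent to $\gamma\le p_k(u+\kappa_S)$, and equality is required for $k=i$. The condition $\mathcal{U}_a(a_k,0)\le u$ is equivalent to $(1-\alpha)(1-\beta)\gamma\le p_k(u)$. Take the minimum over $k$ in both.
\end{proof}

The requirement $\gamma\le1$ amounts to $u\le\bar u$, and $\beta=1$ always satisfies the inequality in \eqref{eq:rent}. So the principal simply picks a rent $u\in[0,\bar u]$. She pays the share $\gamma(u):=p(u+\kappa_S)$ and inspects with the least probability $\beta(u)$ that \eqref{eq:rent} allows.

\begin{theorem}[\citealp{FJ}, Theorem 1]\label{thm:main}
Under Assumptions \ref{as:order} and \ref{as:feasible}, an optimal linear contract exists and can be computed in time $\mathcal{O}(n\log n)$. If the actions are given in sorted order, time $\mathcal{O}(n)$ suffices.
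\end{theorem}

\begin{proof}
\emph{Computing $p$.} Sort the actions. Insert the lines $p_1,\dots,p_n$ in order, keeping the pieces of their minimum over $\mathbb{R}$ on a stack. Each new line is flatter than all earlier ones, so it lies below their minimum exactly to the right of one crossing point. Pop the pieces that it covers entirely, which is tested at their left endpoints. Then cut the top piece at the crossing and push the new line. Each line is pushed once and popped at most once, so this takes time $\mathcal{O}(n)$. The pieces appear in increasing order of index, with at most $n-1$ breakpoints.

\emph{Cutting the range of rents.} Merge the list of breakpoints with its translate by $-\kappa_S$. In time $\mathcal{O}(n)$, this cuts $[0,\bar u]$ into at most $2n-1$ closed intervals, each with indices $j\le i$ such that
\[
p(u+\kappa_S)=p_i(u+\kappa_S)\quad\text{and}\quad p(u)=p_j(u)
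\]
throughout the interval. Nothing is lost by considering only $(a_i,1)$ there. Indeed, if several lines attain $p(u+\kappa_S)$, the principal prefers the largest reward. This belongs to the flattest of them, which is the line used on the interval immediately to the right of $u$. At $u=\bar u$ we have $\gamma=1$, and she is indifferent.

\emph{Solving one interval.} On such an interval, $u=\gamma R_i-c_i-\kappa_S$, with $\gamma$ ranging over some $[\gamma^-,\gamma^+]$. If $\alpha=1$ or $\kappa_S=0$, then \eqref{eq:rent} holds with $\beta=0$, and the unique best share is $\gamma^-$. Otherwise, substituting for $u$ in \eqref{eq:rent} gives
\begin{equation}\label{eq:beta}
\beta(u)=\Bigl(\frac{\lambda}{\gamma}-\mu\Bigr)^+,
\qquad
\lambda:=\frac{c_i-c_j+\kappa_S}{(1-\alpha)R_j}>0,
\qquad
\mu:=\frac{R_i}{(1-\alpha)R_j}-1\ge0 .
\end{equation}
The principal minimizes her expense $R_i\gamma+\kappa_I\beta(u)$. For $\gamma\ge\lambda/\mu$ this is $R_i\gamma$, which increases (we read $\lambda/0$ as $\infty$). For $\gamma\le\lambda/\mu$ it is $R_i\gamma+\kappa_I\lambda/\gamma-\kappa_I\mu$, which decreases up to $\sqrt{\kappa_I\lambda/R_i}$ and increases afterwards. The expense therefore falls strictly until
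\begin{equation}\label{eq:rule}
\hat\gamma:=\min\Bigl\{\sqrt{\kappa_I\lambda/R_i},\ \lambda/\mu\Bigr\}
\end{equation}
and rises strictly from then on. The unique best share is the point of $[\gamma^-,\gamma^+]$ nearest to $\hat\gamma$.

Each interval thus yields one candidate in constant time, and the best candidate is optimal.
\end{proof}

Algorithm~\ref{alg:single} records the procedure. Since the best share on each interval is unique, the algorithm returns every optimal contract when $\kappa_I>0$. When $\kappa_I=0$, the other optimal contracts are obtained from its output by raising $\beta$.

\begin{algorithm}[t]
\KwIn{$(R_i,c_i)_{i=1}^n$, $\alpha$, $\kappa_S$, $\kappa_I$}
Compute the pieces of $p$\;
Cut $[0,\bar u]$ at the breakpoints of $p$ and at their translates by $-\kappa_S$\;
\For{each interval, with indices $j\le i$ and shares $[\gamma^-,\gamma^+]$}{
\eIf{$\alpha=1$ or $\kappa_S=0$}{
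$(\gamma,\beta)\leftarrow(\gamma^-,0)$\;
}{
$\gamma\leftarrow\operatorname{median}\{\gamma^-,\hat\gamma,\gamma^+\}$ and $\beta\leftarrow(\lambda/\gamma-\mu)^+$, using \eqref{eq:beta} and \eqref{eq:rule}\;
}
Record $(\gamma,\beta)$ with value $(1-\gamma)R_i-\kappa_I\beta$\;
}
\KwOut{The recorded contracts of largest value}
\caption{The optimal contract for one agent}
\label{alg:single}
\end{algorithm}

The second term in \eqref{eq:rule} is the share at which inspection becomes unnecessary. Algorithm~1 of \citet{FJ}, as printed, tests only subdivision points and solutions of the first-order condition. The next example shows that this share must be tested too.

\begin{example}\label{ex:kink}
Let $n=1$, $R_1=10$, $c_1=\kappa_S=1$, $\alpha=1/4$ and $\kappa_I=27$. There is one interval, with shares $[1/5,1]$, $\lambda=2/15$ and $\mu=1/3$. Its endpoints give the principal $-1$ and $0$, and the share $\sqrt{\kappa_I\lambda/R_1}=3/5$ gives her $4$. The optimal contract is $(\lambda/\mu,0)=(2/5,0)$, which gives her $6$.
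\end{example}

We now ask how the optimum responds to the costs. To compare different values of $\kappa_S$, we use the \emph{gross rent} $w=u+\kappa_S$, which alone determines the share $p(w)$ and the best action. For $\alpha<1$, $w>0$ and $0\le\kappa\le w$, let
\[
\phi(w,\kappa):=1-\frac{p(w-\kappa)}{(1-\alpha)\,p(w)} .
\]
By \eqref{eq:rent}, the least inspection probability at gross rent $w$ is $\phi(w,\kappa_S)^+$. The following inequality is the only further tool that we need. Its proof, like the other deferred proofs, is in the appendix.

\begin{lemma}\label{lem:diff}
Let $\alpha<1$ and $0\le\kappa<\kappa'\le w_1<w_2$, with $p(w_2)\le1$. Then $\Delta(w):=\phi(w,\kappa')-\phi(w,\kappa)$ satisfies $\Delta(w_2)>0$ and
\[
\Delta(w_1)-\Delta(w_2)\ \ge\ \frac{\kappa'-\kappa}{R_n}\,\bigl(p(w_2)-p(w_1)\bigr)\ >\ 0 .
\]
\end{lemma}

Since $\phi(\cdot,0)$ is constant, the choice $\kappa=0$ and $\kappa'=\kappa_S>0$ gives
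\begin{equation}\label{eq:slope}
\phi(w_1,\kappa_S)-\phi(w_2,\kappa_S)\ \ge\ \frac{\kappa_S}{R_n}\,\bigl(p(w_2)-p(w_1)\bigr)\ >\ 0 .
\end{equation}
Hence $\beta(u)$ is nonincreasing, and it decreases strictly while it is positive. This also holds when $\alpha=1$ or $\kappa_S=0$, since $\beta(u)$ is then identically zero. Call a share \emph{optimal} if it belongs to an optimal contract.

\begin{theorem}[cf.\ \citealp{FJ}, Theorem 2]\label{thm:statics}
Let one of $\kappa_I$ and $\kappa_S$ increase, with Assumptions \ref{as:order} and \ref{as:feasible} holding before and after. Let $(\gamma^*,\beta^*)$ be optimal before the change, and let $(\gamma',\beta')$ be optimal after it.
\begin{enumerate}
\item We have $\gamma'\ge\gamma^*$, unless the two shares are both optimal before the change and both optimal after it. If initially $\kappa_I>0$, then $\gamma'<\gamma^*$ also requires $\beta^*=\beta'=0$.
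\item If the cost that increases is $\kappa_I$, then $\beta'\le\beta^*$.
\end{enumerate}
\end{theorem}

In particular, $\gamma'\ge\gamma^*$ whenever either optimum is unique. \citet{FJ} state this inequality for arbitrary optimal contracts, but the exception cannot be removed.

\begin{example}
Let $(R_1,R_2)=(16,24)$, $(c_1,c_2)=(3,7)$, $\kappa_S=1$ and $\alpha=1/2$. The least shares that implement $(a_1,1)$ and $(a_2,1)$ are $1/4$ and $1/2$. Neither needs inspection, and each gives the principal $12$. Both are therefore optimal for every $\kappa_I$, and we may select $\gamma^*=1/2$ and $\gamma'=1/4$.
\end{example}

\section{The Multi-Agent Setting}\label{sec:multi}
Now let there be $m$ agents, each as above, with parameters marked by a superscript $\ell\in[m]$. The principal maximizes the sum of her utilities subject to $\sum_\ell\beta^\ell\le B$, where $B$ is a positive integer. Let $\mathrm{OPT}$ denote the optimal value. By \eqref{eq:slope}, the least inspection probability that can make agent $\ell$ act safely is $\beta^\ell_{\min}:=\beta^\ell(\bar u^\ell)$.

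\begin{assumption}\label{as:budget}
The budget satisfies $B\ge\sum_\ell\beta^\ell_{\min}$.
\end{assumption}

An agent with $\alpha^\ell=1$ or $\kappa^\ell_S=0$ needs no inspection, so Theorem~\ref{thm:main} handles him separately. We assume that no such agents remain, and we set $K:=\max_\ell\,(R^\ell_n)^2/\kappa^\ell_S$. For $x\ge\beta^\ell_{\min}$, let $U^\ell(x)$ be the principal's best utility from agent $\ell$ under the cap $\beta^\ell\le x$.

\begin{lemma}\label{lem:lipschitz}
If $\beta^\ell_{\min}\le x\le y$, then $U^\ell(y)-U^\ell(x)\le K(y-x)$.
\end{lemma}

\begin{theorem}[\citealp{FJ}, Theorem 3]\label{thm:multi}
Let Assumptions \ref{as:order} and \ref{as:feasible} hold for every agent, let Assumption \ref{as:budget} hold, and let $\epsilon\in(0,1]$. Feasible contracts with total utility at least $\mathrm{OPT}-\epsilon K$ can be computed in time $\mathcal{O}\bigl((mn+m^3B/\epsilon^2)\log n\bigr)$.
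\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:single} for each agent, and store for each interval the best candidate among all later intervals. We can then evaluate $U^\ell(x)$, and find a contract attaining it, in time $\mathcal{O}(\log n)$ as follows. Since $\beta^\ell(u)$ is nonincreasing, binary search finds the first interval whose right endpoint meets the cap. On that interval the cap reads $\gamma\ge\lambda/(\mu+x)$, and the best share is the permitted one nearest to $\hat\gamma$. All later intervals meet the cap entirely, so it remains only to compare with the stored candidate.

Put $\delta=\epsilon/m$, and tabulate $U^\ell(\beta^\ell_{\min}+k\delta)$ for the integers $0\le k\le1/\delta$. Let $S=\lfloor(B-\sum_\ell\beta^\ell_{\min})/\delta\rfloor$. For $0\le s\le S$, set $F(0,s)=0$ and
\[
F(\ell,s)=\max_{0\le k\le\min\{s,1/\delta\}}\bigl\{F(\ell-1,s-k)+U^\ell(\beta^\ell_{\min}+k\delta)\bigr\}.
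\]
By induction, $F(m,S)$ is the best value among feasible caps on these grids, and backtracking recovers the contracts. Rounding the inspection probabilities of an optimal solution down to the grids gives feasible caps. By Lemma~\ref{lem:lipschitz}, the rounding loses at most $mK\delta=\epsilon K$. The total time is $\mathcal{O}\bigl(mn\log n+(m/\delta)\log n+mB/\delta^2\bigr)$, which is within the stated bound.
\end{proof}

Given a bound $0<L\le\mathrm{OPT}$, replacing $\epsilon$ by $\min\{1,\epsilon L/K\}$ yields utility at least $(1-\epsilon)\mathrm{OPT}$. The same rescaling appears in the proof of \citet{FJ}, whose running time treats $K/L$ as a constant.

\section{Conclusion}
When contracts are indexed by the agent's rent, the safe and the unsafe actions are governed by one piecewise linear function, read at two points a distance $\kappa_S$ apart. The optimal contract then comes from one merge and the formula \eqref{eq:rule}. The concavity of the same function gives the comparative statics and the discretization bound. It would be interesting to know whether this approach also gives fast exact algorithms for several levels of safety, a setting included in the model of \citet{ELR}.

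\appendix
\section{Deferred Proofs}

\subsection{Proof of Lemma \ref{lem:diff}}
We have $(1-\alpha)\Delta(w)=D(w)/p(w)$, where $D(w):=p(w-\kappa)-p(w-\kappa')$. The function $p$ is a minimum of lines, so it is concave, and its slopes are at least $1/R_n$. Hence $D$ is nonincreasing and $D\ge(\kappa'-\kappa)/R_n>0$. Since $0<p(w_1)<p(w_2)\le1$, we obtain
\[
\Delta(w_1)-\Delta(w_2)
\ \ge\ \frac{D(w_2)}{1-\alpha}\Bigl(\frac1{p(w_1)}-\frac1{p(w_2)}\Bigr)
\ \ge\ \frac{\kappa'-\kappa}{R_n}\,\bigl(p(w_2)-p(w_1)\bigr). \tag*{$\square$}
\]

\subsection{Proof of Theorem \ref{thm:statics}}
We write $\kappa_I,\kappa_S$ for the old costs and $\kappa_I',\kappa_S'$ for the new ones.

\medskip\noindent\textbf{Part (1).}
Suppose that $\gamma'<\gamma^*$. The corresponding gross rents satisfy $\kappa_S\le\kappa_S'\le w'<w^*$, so both are feasible before and after the change. Let $V(w)$ be the principal's utility at gross rent $w$ before the change, with the best action and the least inspection. Let $V(w)-E(w)$ be the same quantity after the change. Optimality of $w^*$ and of $w'$ gives
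\begin{equation}\label{eq:exchange}
0\ \le\ V(w^*)-V(w')\ \le\ E(w^*)-E(w').
\end{equation}
We claim that $E(w')\ge E(w^*)$, with strict inequality if $\kappa_I>0$ and $\beta'>0$. Note that when $\kappa_I>0$, both contracts use the least inspection for their respective settings.

If $\kappa_I$ increases, then $E(w)=(\kappa_I'-\kappa_I)\,\beta(w-\kappa_S)$, and the claim is the monotonicity noted after \eqref{eq:slope}. If $\kappa_S$ increases and $\alpha=1$, the least inspection is always zero and the claim is immediate. If $\kappa_S$ increases and $\alpha<1$, take $\Delta$ from Lemma~\ref{lem:diff} with $(\kappa,\kappa')=(\kappa_S,\kappa_S')$. Then
\[
E(w)=\kappa_I\,H\bigl(\phi(w,\kappa_S),\Delta(w)\bigr),
\qquad H(x,d):=(x+d)^+-x^+ .
\]
For $d\ge0$, the function $H$ is nondecreasing in both arguments. Moreover, lowering $d$ from a point where $x+d>0$ lowers $H$ strictly. In passing from $w'$ to $w^*$, the second argument falls strictly, by Lemma~\ref{lem:diff}. The first does not rise, by \eqref{eq:slope} or because $\phi(\cdot,0)$ is constant. At $w'$, the new least inspection probability is $(x+d)^+$. This proves the claim.

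It follows that both inequalities in \eqref{eq:exchange} are equalities, so both shares are optimal in both settings. If $\kappa_I>0$, the claim also forces $\beta'=0$. Then $\beta^*=0$ as well, because the least inspection probability is nonincreasing in $w$ and nondecreasing in the cost of safety.

\medskip\noindent\textbf{Part (2).}
Since $\kappa_I'>0$, the probability $\beta'$ is the least one allowed at the share $\gamma'$. If $\gamma'\ge\gamma^*$, monotonicity gives $\beta'\le\beta^*$. Otherwise part (1) showed that $E(w')=E(w^*)$, so $\beta'=\beta(w^*-\kappa_S)\le\beta^*$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:lipschitz}}
We omit the superscript $\ell$. Let $u$ be an optimal rent under the cap $y$. If $\beta(u)\le x$, there is nothing to prove. Otherwise $\phi(u+\kappa_S,\kappa_S)=\beta(u)>x\ge\phi(\bar u+\kappa_S,\kappa_S)$. By continuity, some rent $v\in(u,\bar u]$ has $\phi(v+\kappa_S,\kappa_S)=x$, and hence $\beta(v)=x$. By \eqref{eq:slope},
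\[
\gamma(v)-\gamma(u)\ \le\ \frac{R_n}{\kappa_S}\bigl(\beta(u)-x\bigr)\ \le\ \frac{R_n}{\kappa_S}(y-x).
\]
Moving from $u$ to $v$ lowers the inspection probability. It does not lower the reward, since the pieces of $p$ appear in increasing order of index. The principal therefore loses at most $R_n\bigl(\gamma(v)-\gamma(u)\bigr)\le K(y-x)$. \hfill$\square$

\end{document}
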